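\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\BigO}{\mathcal{O}}
\newcommand{\BigOT}{\tilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\cost}{{\sf c}}
\newcommand{\search}{\textsc{Search}}

\title{A Relabeling Approach to the Lahn--Raghvendra Bound for\\
Maximum Cardinality Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Lahn and Raghvendra. Let $G$ be a bipartite graph with $n$ vertices on each side and $m$ edges, each of weight $0$ or $1$. Suppose that no matching weighs more than $w$, and that the edges of weight $0$ form components with $\BigO(r)$ vertices and $\BigO(mr/n)$ edges each. The theorem says that a maximum cardinality matching of $G$ can be found in $\BigOT(m(\sqrt{w}+\sqrt{r}+\frac{wr}{n}))$ time.\footnote{The notation $\BigOT$ hides poly-logarithmic factors, and $\log x$ stands for $\max\{1,\log_2 x\}$.}

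The earlier algorithms alternate between a shortest path computation and a depth-first search that deletes some of the edges it visits. Their main difficulty is to justify these deletions. We replace both stages by one three-line recursive procedure, which either finds an augmenting path or raises some integer labels by one. Its correctness is a single induction. The same procedure handles vertex capacities, and this gives a shorter derivation of the $\BigOT(n^{4/3}/\eps^4)$ bound for $\eps$-approximate bottleneck matching in the plane and of its analogue in higher dimensions.
\end{abstract}

\section{Introduction}

Let $G(A\cup B,E)$ be a bipartite graph with $|A|=|B|=n$ and $|E|=m$. A \emph{matching} is a set of edges no two of which share a vertex, and a \emph{maximum matching} is one with as many edges as possible. Suppose each edge $(a,b)$ also carries a \emph{weight} $\cost(a,b)\in\{0,1\}$, and write $\cost(F)$ for the total weight of a set $F$ of edges. The connected components formed by the edges of weight $0$ are called \emph{pieces}. The weights play no part in the objective. They only describe a decomposition of $G$ that an algorithm can use to find a maximum matching sooner.

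\paragraph*{Maximum matching in graphs:}
The algorithm of Hopcroft and Karp~\cite{hk} (HK-Algorithm) finds a maximum matching in $\BigO(m\sqrt n)$ time. Lahn and Raghvendra~\cite{lr} improved on this bound when the pieces are small and all matchings are light. Their algorithm (LR-Algorithm) follows the primal-dual method of Gabow and Tarjan~\cite{gt}. Each of its phases runs a Hungarian search and then a series of depth-first searches (DFS). The simplest version we know of is due to Lahn, Raghvendra and Ye~\cite{lry}. It dispenses with the dual weights by using a $0/1$ breadth-first search, and it keeps the two-stage phases and the DFS. Maximum flow, and hence bipartite matching, can now be solved in $m^{1+o(1)}$ time~\cite{chen}, by far more elaborate methods that we do not use.

\paragraph*{Matching in geometric settings:}
For point sets $A,B\subset\reals^d$, a \emph{bottleneck matching} is a perfect matching whose longest edge is as short as possible. In the plane it can be computed exactly in $\BigOT(n^{3/2})$ time~\cite{eik}. Lahn and Raghvendra~\cite{lr} obtained a $(1+\eps)$-approximation in $\BigOT(n^{4/3}/\eps^4)$ time. To do so they run their algorithm on a compressed residual network, in which the points of each grid cell are clustered by dual weight, and they initialize it with an interior point method~\cite{ls}.

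\paragraph*{Our results:}
We give a new proof of the main theorem of~\cite{lr}.

\begin{theorem}\label{thm:main}
Suppose every matching of $G$ has weight at most $w$, and every piece has $\BigO(r)$ vertices and $\BigO(mr/n)$ edges. Then a maximum matching of $G$ can be computed deterministically in time
\[
\BigO\Bigl(m\Bigl(\sqrt w+\sqrt r+\frac{wr}{n}\log w\Bigr)\Bigr).
\]
\end{theorem}

The proof occupies Sections~\ref{sec:prelim}--\ref{sec:inv} and relies only on the classical results of~\cite{hk}. The consequence drawn in~\cite{lr} for graphs with sub-linear separators uses the theorem as a black box, so it carries over unchanged. The geometric application does not, and we rederive it in Section~\ref{sec:bottleneck} without the clustering and without the interior point method.

\paragraph*{Our approach:}
Every vertex has an integer \emph{height}, a lower bound on the weight of a residual path from it to a free vertex of $A$. A search from $v$ first collects everything it can reach at the height of $v$, and only then recurses along the weight $1$ edges that lead one level down. If all these calls fail, it raises the whole collected set by one. The recursion always descends, so it cannot meet a cycle. A call that fails is paid for by the heights it raises. A call that succeeds is paid for by an augmenting path, at the price of one piece per level.

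Most of the ingredients are known. Heights are the distance labels of Goldberg and Tarjan~\cite{gtflow}. When all weights are $1$, our algorithm is essentially the distance-directed augmenting path method of Ahuja and Orlin~\cite{ao}. Labels for $0/1$ lengths appear in the work of Goldberg and Rao~\cite{gr}. Shekhovtsov and Hlav\'a\v{c}~\cite{sh} use labels that count crossings between regions, in a distributed preflow algorithm. We take the preprocessing step and the counting of augmenting paths from~\cite{lr}, where the counting is adapted from~\cite{hk,gt}. Our contribution is the recursive search and its analysis, which replace the proof of invariants in~\cite{lr}.

\section{Preliminaries}\label{sec:prelim}

We discard isolated vertices, so that $G$ has $\BigO(m)$ vertices. We may assume that $w$ is a positive integer, since for $w=0$ the preprocessing step below already finds a maximum matching. Let $s$ be the largest number of edges in a piece.

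Given a matching $M$, let $A_F$ and $B_F$ be the sets of \emph{free} (unmatched) vertices of $A$ and $B$. The \emph{residual network} $G_M$ directs the edges of $M$ from $A$ to $B$ and all other edges from $B$ to $A$. An edge has the same weight in either direction. An \emph{augmenting path} is a simple directed path of $G_M$ from $B_F$ to $A_F$. \emph{Augmenting} along it reverses its edges and enlarges $M$ by one.

Fix a maximum matching $M^*$, and call $D=|M^*|-|M|$ the \emph{deficit} of $M$. The symmetric difference of $M$ and $M^*$ contains $D$ vertex-disjoint augmenting paths~\cite{hk}. Since $\cost(M)+\cost(M^*)\le 2w$, we have:
\begin{enumerate}
\item[(F)] There are $D$ augmenting paths in $G_M$ whose weights sum to at most $2w$.
\end{enumerate}

Given non-negative integer \emph{heights} $h(\cdot)$ on the vertices, the \emph{slack} of a directed edge $(u,v)$ of $G_M$ is the integer $h(v)+\cost(u,v)-h(u)$. The heights are \emph{feasible} if no slack is negative and all vertices of $A_F$ have height $0$. An edge is \emph{admissible} if its slack is zero, and a path is admissible if all its edges are. Thus an admissible edge of weight $0$ joins two vertices of the same height, and an admissible edge of weight $1$ descends by exactly one. To \emph{raise} a vertex is to add $1$ to its height.

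\section{Our algorithm}\label{sec:alg}

The algorithm has three steps. Let $\lambda=\lceil\sqrt w\,\rceil$.

\paragraph*{Preprocessing step:}
Run the HK-Algorithm on each piece, and let $M$ be the union of the resulting matchings. This takes $\BigO(m\sqrt r)$ time. The matching $M$ is maximum among those of weight $0$, and $M^*$ has at most $w$ edges of weight $1$. So the deficit of $M$ is at most $w$.

\paragraph*{Second step:}
Set all heights to $0$ and execute \emph{phases} $k=0,1,\ldots,\lambda-1$. Phase $k$ makes one pass over the vertices $b\in B$. As long as $b$ is free and has height $k$, it calls $\search(b)$, and if the call returns a path, it augments $M$ along that path.

\medskip
\noindent$\search(v)$:
\begin{enumerate}
\item Compute the set $R$ of vertices reachable from $v$ by admissible edges of weight $0$. If $R$ contains a vertex of $A_F$, return a path of such edges from $v$ to that vertex.
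\item For each $x\in R$, while there is an admissible edge $(x,y)$ of weight $1$, call $\search(y)$. If that call returns a path $Q$, return the path from $v$ to $x$ found in line~1, followed by $(x,y)$ and $Q$.
\item Raise every vertex of $R$ and return \emph{failure}.
\end{enumerate}

\paragraph*{Third step:}
Find augmenting paths one at a time, each by an ordinary $\BigO(m)$ time search of $G_M$, and augment along them until none is left.

\medskip
In Section~\ref{sec:inv} we show that the second step terminates, that it augments only along augmenting paths, and that it maintains two invariants. We regard its end as the start of phase $\lambda$.
\begin{enumerate}
\item[(I1)] The heights are feasible.
\item[(I2)] At the start of phase $k$, no height exceeds $k$, and every vertex of $B_F$ has height $k$.
\end{enumerate}

\paragraph*{Comparison with the LR-Algorithm:}
Admissible edges of weight $0$ can form cycles. A DFS may therefore back out of an edge merely because the way onward is blocked by its own current path, and that edge may be needed later. The algorithms of~\cite{lr,lry} deal with this by deleting a visited edge only if it lies outside the pieces used by the augmenting path just found. The proof in~\cite{lr} that this is safe takes a lemma on admissible cycles and three further lemmas on the history of the DFS. These come on top of the analysis of the shortest path stage. In \search{} the question does not arise. The set $R$ is explored in full before any recursion, and it is raised only when no admissible edge leaves it. No edge is deleted, and no shortest paths are computed.

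\paragraph*{Correctness:}
The third step stops when there is no augmenting path. By (F), the deficit is then zero.

\paragraph*{Efficiency:}
Lemma~\ref{lem:time} below bounds the time of the last two steps by $\BigO(m\sqrt w+(s+1)w\log w)$. No matching weighs more than $m$, so we may assume $w\le m$, and then $w\log w=\BigO(m\sqrt w)$. Substituting $s=\BigO(mr/n)$ and adding the preprocessing time gives Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:deficit}
For $1\le k\le\lambda$, the deficit $D_k$ at the start of phase $k$ is at most $2w/k$.
\end{lemma}
\begin{proof}
By (I1) and (I2), an augmenting path starts at height $k$, ends at height $0$, and descends along each edge by at most the weight of that edge. Its weight is therefore at least $k$, and (F) gives $kD_k\le 2w$.
\end{proof}

\begin{lemma}\label{lem:time}
Started from any matching of deficit $D_0\le w$, the second and third steps take $\BigO(m\sqrt w+(s+1)w\log w)$ time.
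\end{lemma}
\begin{proof}
By Lemma~\ref{lem:deficit}, the third step makes at most $2w/\lambda\le2\sqrt w$ augmentations, so it takes $\BigO(m\sqrt w)$ time. The passes over $B$ take $\BigO(m\lambda)$ time. It remains to account for the calls to \search{} and their augmentations.

Each vertex keeps its admissible outgoing edges in two doubly linked lists, one for each weight. The lists are updated in $\BigO(\deg x)$ time when $x$ is raised, and in $\BigO(1)$ time when an edge is reversed. We charge each iteration of the while loop to the call that it makes, and we bound the cost of each call without its recursive calls.

A call that fails costs $\BigO(\sum_{x\in R}\deg x)$ and raises every vertex of $R$. By (I2), a vertex is raised at most $\lambda$ times in all. So these calls cost $\BigO(m\lambda)$ together.

A call that succeeds costs $\BigO(s+1)$, because line~1 stays inside one piece. This also pays for adding at most $s+1$ edges to the returned path and for reversing them afterwards. When a call succeeds, its caller succeeds at once, and the caller started one level higher. Hence each augmentation in phase $k$ accounts for at most $k+1$ successful calls. Let $t_k$ be the number of augmentations in phase $k$. At most $D_j$ augmentations follow the start of phase $j$, so the number of successful calls is at most
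\[
\sum_{k=0}^{\lambda-1}(k+1)\,t_k
=\sum_{j=0}^{\lambda-1}\,\sum_{k=j}^{\lambda-1}t_k
\le\sum_{j=0}^{\lambda-1}D_j
\le w+\sum_{j=1}^{\lambda-1}\frac{2w}{j}
=\BigO(w\log w).\qedhere
\]
\end{proof}

\section{Proof of invariants}\label{sec:inv}

Both invariants follow from one lemma. Note that \search{} never changes $M$ and never lowers a height.

\begin{lemma}\label{lem:search}
Suppose $\search(v)$ is called when the heights are feasible and $h(v)=k$. Then the call terminates, keeps the heights feasible, and raises a vertex only when its height is at most $k$. If it fails, it raises $v$. Otherwise it does not raise $v$, and it returns a simple admissible path from $v$ to $A_F$.
\end{lemma}
\begin{proof}
We use induction on $k$. All vertices of $R$ have height $k$. Each recursive call in turn starts at height $k-1$ (for $k=0$ there is none). By induction it terminates, keeps the heights feasible, and raises only vertices of height less than $k$. So the heights in $R$ do not change before line~3, and until then
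\begin{equation}\label{eq:mono}
\text{the slack of an edge directed out of a vertex of $R$ never decreases.}
\end{equation}
If $\search(y)$ fails, it raises $y$, which makes the slack of $(x,y)$ positive. By~\eqref{eq:mono}, line~2 thus tries each edge at most once, and the call terminates.

If the call returns in line~1, the claim is clear. Suppose it returns in line~2. The successful call $\search(y)$ did not raise $y$, so the edge $(x,y)$ is still admissible, as is the path from $v$ to $x$. The admissible path $Q$ starts at height $k-1$ and never climbs, so it avoids $R$. The returned path is therefore simple and admissible.

Suppose the call reaches line~3. Then $R$ contains no vertex of $A_F$. Every edge that leaves $R$ has had positive slack: in line~1 if its weight is $0$, and at the end of the while loop for its tail if its weight is $1$. By~\eqref{eq:mono}, its slack is still at least $1$. Raising $R$ reduces these slacks by $1$ and reduces no other slack. So the heights stay feasible, and $v\in R$ is raised.
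\end{proof}

\paragraph*{Proof of (I1):}
Zero heights are feasible, and \search{} preserves feasibility by Lemma~\ref{lem:search}. A path returned by $\search(b)$ for $b\in B_F$ is an admissible augmenting path. Augmenting along it shrinks $A_F$ and replaces admissible edges $(u,v)$ by edges $(v,u)$ of slack $2\cost(u,v)\ge0$. This also preserves feasibility.

\paragraph*{Proof of (I2):}
The invariant holds for $k=0$. Assume it holds at the start of phase $k$. By Lemma~\ref{lem:search}, the phase raises only vertices of height at most $k$, so no height exceeds $k+1$. Each call $\search(b)$ made by the pass either raises $b$ or leads to an augmentation. So the pass moves on from $b$, and at that moment $b$ is not free or has height $k+1$. No vertex ever becomes free again, so at the end of the phase all vertices of $B_F$ have height $k+1$.

\medskip
This completes the proof of Theorem~\ref{thm:main}.

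\section{Minimum bottleneck matching}\label{sec:bottleneck}

Let $A$ and $B$ be sets of $n$ points in $\reals^d$, for a fixed $d\ge2$. Let $\beta^*$ be the length of the longest edge in a bottleneck matching. We recover the following result of~\cite{lr}. The shifted grids and the choice of parameters are theirs. The difference is that we run the algorithm of Section~\ref{sec:alg} directly on the grid cells.

\begin{theorem}\label{thm:geo}
For $0<\eps\le1$, a perfect matching of $A$ and $B$ whose edges have length at most $(1+\eps)\beta^*$ can be computed in $\BigOT\bigl(\eps^{-(d+2)}n^{1+\frac{d-1}{2d-1}}\bigr)$ time. For $d=2$ this is $\BigOT(n^{4/3}/\eps^4)$.
\end{theorem}

\paragraph*{Vertex capacities:}
Give each vertex of a bipartite graph a positive integer \emph{capacity}. A matching is now a multiset of edges that meets each vertex at most as often as its capacity allows, and a vertex is free if it has capacity left. Sizes and weights are counted with multiplicity. The network $G_M$ contains every edge in the direction from $B$ to $A$, and it contains the edges of $M$ in the opposite direction as well. Augmenting adds one copy of each edge traversed from $B$ to $A$ and removes one copy of each edge traversed from $A$ to $B$.

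The analysis of the second and third steps used two facts about matchings. The first is that an augmentation frees no vertex and creates no directed edges other than reversals of edges on its path. This is still true. The second is (F). To check it, split each vertex into as many copies as its capacity, and lift $M$ and $M^*$ to ordinary matchings. The $D$ disjoint augmenting paths in their symmetric difference project to walks from $B_F$ to $A_F$ in $G_M$, of total weight at most $2w$. Each such walk contains an augmenting path. Hence Lemma~\ref{lem:time} holds with capacities.

\paragraph*{The graph of cells:}
Let $\delta>0$ be a guess for $\beta^*$, and take a grid of cubical cells of diameter $\eps\delta/6$. For each cell that contains points of $A$, create a vertex whose capacity is their number, and do the same for $B$. Join an $A$-vertex to a $B$-vertex if their cells are within distance $\delta$. All degrees are at most some $\Delta=\BigO(\eps^{-d})$, so the graph has $m\le n\Delta$ edges, and it can be built in $\BigO(n\Delta\log n)$ time. If $\delta\ge\beta^*$, it has a matching of size $n$. Conversely, any matching of size $n$ yields a perfect matching of the points with edges of length at most $(1+\eps/3)\delta$.

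Let $t=\lceil n^{1/(2d-1)}\rceil$. Group the cells into blocks of $t\times\cdots\times t$ cells. Give an edge weight $1$ if it joins different blocks, and weight $0$ otherwise. Each piece lies within a block, so $s\le\Delta t^d$. The blocks can be shifted along the main diagonal in $t$ ways. An edge spans $\BigO(1/\eps)$ cells in each coordinate, so a given vertex meets an edge of weight $1$ for only $\BigO(1/\eps)$ of the shifts. For some shift, the vertices that meet such edges therefore have total capacity $\BigO(n/(\eps t))$. We find it by trying all shifts, in $\BigO(n\Delta t)$ time. We can then take $w=\BigO(n/(\eps t))$ with $w\le n$.

\paragraph*{Preprocessing step:}
A piece of total capacity $n_i$ has $m_i\le\Delta\min\{n_i,t^d\}\le\Delta\sqrt{n_it^d}$ edges. Apply Lemma~\ref{lem:time} to this piece alone, with all its weights temporarily set to $1$, starting from the empty matching. Here the parameters are $w=n_i$ and $s=0$, so we obtain a maximum matching of the piece in $\BigO(m_i\sqrt{n_i}+n_i\log n_i)$ time. The sum over all pieces is $\BigO(n\Delta t^{d/2}+n\log n)$. As before, the union of these matchings has deficit at most $w$.

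\paragraph*{Efficiency:}
Now apply Lemma~\ref{lem:time} to the whole graph. Since $t\le t^{d/2}\le t^{d-1}$, the total time for one guess is
\[
\BigO\Bigl(n\Delta\Bigl(t^{d/2}+\sqrt{\frac{n}{\eps t}}+\frac{t^{d-1}\log n}{\eps}\Bigr)\Bigr)
=\BigO\bigl(\eps^{-(d+1)}n^{1+\frac{d-1}{2d-1}}\log n\bigr).
\]

To choose the guesses we use a crude estimate of $\beta^*$, in the manner of~\cite{av}. In $\BigO(n\log n)$ time one can build a graph on $A\cup B$ with $\BigO(n)$ edges in which any two points are joined by a path at most twice as long as their distance~\cite{ck}. Insert its edges in order of length until every component has equally many points of $A$ and $B$, and let $\alpha$ be the last length inserted. The edges of length at most $2\beta^*$ connect every pair of a bottleneck matching, so $\alpha\le2\beta^*$. Matching the points arbitrarily within components shows that $\beta^*\le2n\alpha$, and also solves the problem if $\alpha=0$.

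Otherwise, try $\delta=(1+\eps/3)^i\alpha/2$ for $i=0,1,\ldots$ until a matching of size $n$ is found. This happens within $\BigO(\eps^{-1}\log n)$ guesses, at some $\delta\le(1+\eps/3)\beta^*$. The resulting edges have length at most $(1+\eps/3)^2\beta^*\le(1+\eps)\beta^*$, which proves Theorem~\ref{thm:geo}.

\end{document}
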